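\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ddt}{\frac{d}{dt}}
\allowdisplaybreaks

\begin{document}
\title{An energy proof of the optimal time-decay estimates\\
for an Oldroyd-B model with zero viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Huang, Wang, Wen and Zi on optimal
time-decay rates for small solutions of the three-dimensional Oldroyd-B system,
in which either the viscosity or the stress diffusion may vanish. Global
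existence, the upper bounds and the lower bounds are all derived from two
identities: the energy balance of a single Fourier mode, and the evolution law
of the inner product of the stress with the deformation tensor. The Green matrix
and its eigenvalues are not needed. The estimates are uniform in the coefficient
that is allowed to vanish.
\end{abstract}

\noindent{\bf Keywords.} Oldroyd-B model, optimal time-decay estimates, zero
viscosity, energy method.

\noindent{\bf AMS Subject Classification (2020):} 35Q35, 35B40, 76A10.

\tableofcontents

\section{Introduction}

This paper concerns the large-time behavior of an incompressible viscoelastic
fluid in $\R^3$, governed by the Oldroyd-B system
\begin{equation}\label{system}
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p-\epsilon\Delta u=\kappa\dv\tau,\\
\partial_t\tau+u\cdot\nabla\tau-\mu\Delta\tau+\beta\tau=Q(\nabla u,\tau)+\alpha\DD u,\\
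\dv u=0,\\
(u,\tau)(x,0)=(u_0,\tau_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the pressure $p$ and the symmetric elastic
stress $\tau$. Writing $\DD u$ and $\Omega$ for the symmetric and skew-symmetric
parts of $\nabla u$, one has
\[
Q(\nabla u,\tau)=\Omega\tau-\tau\Omega+b(\DD u\,\tau+\tau\,\DD u),\qquad b\in[-1,1].
\]
The constants $\alpha,\beta,\kappa$ are positive. As in \cite{HWWZ}, the viscosity
$\epsilon$ and the stress diffusion $\mu$ lie in $[0,1]$, and there are two
regimes. In each we let $\nu$ denote the coefficient that is kept fixed:
\begin{itemize}
\item Case I: $\nu=\mu>0$ and $\epsilon\ge0$;
\item Case II: $\nu=\epsilon>0$ and $\mu\ge0$.
\end{itemize}
We first recall the results closest to our subject.

\subsection*{Non-diffusive Oldroyd-B model}
The system with $\mu=0$ goes back to Oldroyd \cite{Old}. Small strong solutions
were constructed by Guillop\'e and Saut \cite{GS}, and global weak solutions for
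$b=0$ by Lions and Masmoudi \cite{LMas}. Hieber, Wen and Zi \cite{HWZ} proved
upper decay bounds in $\R^3$. More recently, Hieber, Nguyen, Niche and Perusato
\cite{HNNP} obtained two-sided bounds in terms of the decay character of the
data, and showed that $\tau$ is asymptotic to a multiple of $\DD u$. Their
analysis starts from the explicit solution of the linearized system.

\subsection*{Diffusive Oldroyd-B model}
For $\mu>0$ and $\epsilon=0$, global small solutions are due to Elgindi and
Rousset \cite{ER} in two dimensions and to Elgindi and Liu \cite{EL} in three;
see also Constantin, Wu, Zhao and Zhu \cite{CWZZ}. Huang, Wang, Wen and Zi
\cite{HWWZ} found the optimal decay rates in both Case I and Case II. The
hypothesis on the data was corrected in \cite{corr}, and Wang \cite{Wang} treated
the highest derivatives in Case I. The proof in \cite{HWWZ} computes the Green
matrices of the linearized system and of an auxiliary system, estimates their
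entries from above and below, and inserts these bounds in Duhamel's formula.
Two-sided bounds for related systems have since been obtained in critical Besov
spaces, by Shou, Xu and Zhang \cite{SXZ} for partially dissipative balance laws
and by Chen, Fei, Liu and Wu \cite{CFLW} for the Oldroyd-B model without damping.

\medskip
Our purpose is to prove the theorems of \cite{HWWZ,corr} by energy estimates
alone. The decay rates are theirs; the contribution here is the proof.

\subsection{Main results}
We write $U=(u,\tau)$, $U_0=(u_0,\tau_0)$ and $\|\cdot\|=\|\cdot\|_{L^2(\R^3)}$,
and $\hat\phi$ is the unitary Fourier transform of $\phi$. The data are always
real, with $\dv u_0=0$ and $\tau_0$ symmetric.

\begin{theorem}[Global existence]\label{thm1}
In Case I or Case II there are positive constants $\varepsilon_0$ and $C_1$,
depending only on $\alpha,\beta,\kappa,\nu$, with the following property. If
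$\|U_0\|_{H^3}\le\varepsilon_0$, then \eqref{system} has a unique solution
$U\in C([0,\infty);H^3(\R^3))$, and for all $t\ge0$
\begin{equation}\label{global}
\|U(t)\|_{H^3}^2+\int_0^t\Big(\|\nabla u\|_{H^2}^2+\|\tau\|_{H^3}^2
+\epsilon\|\nabla u\|_{H^3}^2+\mu\|\nabla\tau\|_{H^3}^2\Big)ds
\le C_1\|U_0\|_{H^3}^2 .
\end{equation}
\end{theorem}

\begin{theorem}[Optimal time-decay rates]\label{thm2}
Let $U$ be the solution in Theorem \ref{thm1}, and suppose that
$M_0:=\|\hat U_0\|_{L^\infty}$ is finite.

\smallskip\noindent{\rm(i)} There is $C_2=C_2(\alpha,\beta,\kappa,\nu,M_0)$ such
that for all $t\ge0$
\begin{align}
\|\nabla^ku(t)\|&\le C_2(1+t)^{-\frac34-\frac k2},\qquad k=0,1,2,\label{upu}\\
\|\nabla^k\tau(t)\|&\le C_2(1+t)^{-\frac54-\frac k2},\qquad k=0,1.\label{upt}
\end{align}

\noindent{\rm(ii)} Suppose also that $|\hat u_0(\xi)|\ge c_0>0$ for $|\xi|\le R$,
where $R>0$. There are $c,t_0>0$, depending only on
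$\alpha,\beta,\kappa,\nu,M_0,c_0,R$, such that
\begin{align}
\|\nabla^ku(t)\|&\ge c(1+t)^{-\frac34-\frac k2},\qquad k=0,1,2,\quad t\ge0,\label{lowu}\\
\|\nabla^k\tau(t)\|&\ge c(1+t)^{-\frac54-\frac k2},\qquad k=0,1,\quad t\ge t_0.\label{lowt}
\end{align}
\end{theorem}

\begin{remark}
All constants are independent of $\epsilon$ in Case I and of $\mu$ in Case II.
The threshold $\varepsilon_0$ does not depend on $M_0$, which may be large. The
bound \eqref{lowu} is stated in \cite{HWWZ} for $t\ge t_0$; here it holds for all
$t\ge0$.
\end{remark}

\begin{remark}
The statement in \cite{HWWZ,corr} does not list $R$ among the arguments of $c$,
nor $c_0,R,\nu$ among those of $t_0$. We take these dependences as understood,
since the proof given there compares a term of order $c_0t^{-3/4}$ with errors of
order $t^{-5/4}$. Some such dependence is necessary. Indeed, let $\tau_0=0$ and
\[
\hat u_0(\xi)=ic_0(\xi_1^2+\xi_2^2)^{-1/2}(\xi_2,-\xi_1,0)\,\mathbf 1_{\{|\xi|\le R\}}.
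\]
For small $R$ these data satisfy all the hypotheses with $M_0=c_0$, while
$\sup_t\|u(t)\|\to0$ as $R\to0$ by \eqref{global}.
\end{remark}

\subsection{Ingredients of the proof}
Normalize $\alpha=\beta=\kappa=1$. The first ingredient is that the coupling terms
cancel in the energy balance of each Fourier mode. Hence the linear flow does not
increase $|\hat U(\xi,t)|$. This boundedness is all that Fourier splitting
requires. The same balance bounds $\int_0^t|\hat\tau(\xi,s)|^2ds$, so that
$\hat u(\xi,t)$ stays close to $\hat u_0(\xi)$ as long as $|\xi|\sqrt{1+t}$ is
small. This gives \eqref{lowu} with no comparison to a linear solution.

The second ingredient is the scalar $X=\langle\tau,\DD u\rangle$, which satisfies
\[
X'+X=\tfrac12\|\nabla u\|^2+\text{remainder}.
\]
We use this identity twice. Subtracting a small multiple of $X$ from the energy
supplies the dissipation of $u$. Later, read as an equation for $X$, it gives
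$X\gtrsim t^{-5/2}$. Both bounds in \eqref{lowt} then follow from
$X\le\|\tau\|\|\nabla u\|$ and $X\le\|\dv\tau\|\|u\|$.

Several of these devices are known. Correcting an energy by a cross term is
Kawashima's method \cite{Kaw}. Up to sign, our cross terms are those of
\cite[Section 3.2]{HWWZ}; see also \cite{CWZZ}. Estimating each pair of consecutive
derivatives separately follows Guo and Wang \cite{GW}. Fourier splitting is due to
Schonbek \cite{Sch}, and it was combined with time-weighted energies for a
two-dimensional Oldroyd-B model by Luo, Luo and Yin \cite{LLY}. Restricting to a
ball of radius comparable to $t^{-1/2}$ is the usual route to lower bounds for
linear diffusions; see \cite{NS}. The second use of $X$ is a scalar counterpart of
the asymptotically Newtonian behavior found in \cite{HNNP}, and the proof of
\eqref{upt} from \eqref{upu} is the one in \cite{HWWZ}. The main saving comes from
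our two lower-bound arguments, which make all spectral information unnecessary.
Apart from Sobolev and Moser inequalities, we quote only two textbook facts on
continuity in time.

\medskip
Section \ref{sec2} establishes the two identities. Theorem \ref{thm1} is proved in
Section \ref{sec3} and Theorem \ref{thm2} in Section \ref{sec4}. The Appendix,
which is not needed for either theorem, treats the next order of derivatives.

\section{Analysis of a linearized system}\label{sec2}

The letter $C$ denotes positive constants depending only on
$\alpha,\beta,\kappa,\nu$. The substitution
\[
u=\sqrt{\alpha\kappa}\,\tilde u(y,s),\quad \tau=\alpha\tilde\tau(y,s),\quad
p=\alpha\kappa\,\tilde p(y,s),\qquad y=\frac{\beta x}{\sqrt{\alpha\kappa}},\quad s=\beta t,
\]
replaces $\alpha,\beta,\kappa$ by $1$ and multiplies $\epsilon,\mu$ by
$\beta/(\alpha\kappa)$. It changes the quantities in the theorems only by constant
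factors. We therefore assume from now on that $\alpha=\beta=\kappa=1$ and
$\epsilon,\mu\le C$, with $\mu\ge C^{-1}$ in Case I and $\epsilon\ge C^{-1}$ in
Case II.

Let $\PP$ be the Leray projector and $\langle\cdot,\cdot\rangle$ the $L^2$ inner
product. For $n\ge1$, let $\cH_n$ be the space of real pairs $(u,\tau)\in L^2$
with $\dv u=0$, $\tau$ symmetric, and Fourier support in $\{|\xi|\le n\}$. Its
elements belong to every $H^m$. In this section $U\in C^1([0,T];\cH_n)$ solves
\begin{equation}\label{linear}
\begin{cases}
\partial_tu-\epsilon\Delta u=\PP\dv\tau+f,\\
\partial_t\tau-\mu\Delta\tau+\tau=\DD u+g,
\end{cases}
\end{equation}
with a source $F=(f,g)\in C([0,T];\cH_n)$.

\subsection{The energy of a Fourier mode}
Take the Fourier transform of \eqref{linear} and multiply by $\overline{\hat U}$.
Since $\xi\cdot\hat u=0$ and $\hat\tau$ is symmetric, the coupling terms add up to
$i(z+\bar z)$ with $z=\sum_{j,l}\xi_l\hat\tau_{jl}\overline{\hat u_j}$, which is
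purely imaginary. Thus, for almost every $\xi$,
\begin{equation}\label{mode}
\tfrac12\partial_t|\hat U|^2+\epsilon|\xi|^2|\hat u|^2+(1+\mu|\xi|^2)|\hat\tau|^2
=\operatorname{Re}\big(\hat F\cdot\overline{\hat U}\big).
\end{equation}
Integration against $|\xi|^{2m}d\xi$ gives
\begin{equation}\label{energy}
\frac12\ddt\|\nabla^mU\|^2+\|\nabla^m\tau\|^2+\epsilon\|\nabla^{m+1}u\|^2
+\mu\|\nabla^{m+1}\tau\|^2=\langle\nabla^mF,\nabla^mU\rangle .
\end{equation}

\begin{lemma}\label{lem-mode}
Set $M(t)=\|\hat U(0)\|_{L^\infty}+\int_0^t\|\hat F(s)\|_{L^\infty}ds$. For almost
every $\xi$,
\[
|\hat U(\xi,t)|\le M(t),\qquad \int_0^t|\hat\tau(\xi,s)|^2ds\le M(t)^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{mode}, $\partial_t|\hat U|\le|\hat F|$, which gives the first bound.
Integrating \eqref{mode} in time then yields
$\int_0^t|\hat\tau|^2ds\le\frac12M(0)^2+\int_0^tM'M\,ds=\frac12M(t)^2$.
\end{proof}

\subsection{The cross term}
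For $k=0,1,2$ define
\[
X_k=\langle\nabla^k\tau,\nabla^k\DD u\rangle=-\langle\nabla^k\dv\tau,\nabla^ku\rangle .
\]

\begin{lemma}\label{lem-cross}
One has $X_k'+X_k=\frac12\|\nabla^{k+1}u\|^2+\mathcal R_k$, where
\begin{equation}\label{remainder}
\begin{split}
|\mathcal R_k|\le C\big(&\|\nabla^{k+1}\tau\|^2+\epsilon\|\nabla^{k+1}\tau\|\|\nabla^{k+2}u\|\\
&+\mu\|\nabla^{k+2}\tau\|\|\nabla^{k+1}u\|+\|\nabla^kF\|\|\nabla^{k+1}U\|\big).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
The system has constant coefficients, so it suffices to take $k=0$. Substituting
\eqref{linear} in
$X_0'=\langle\partial_t\tau,\DD u\rangle-\langle\dv\tau,\partial_tu\rangle$, we find
\[
X_0'+X_0=\|\DD u\|^2+\langle\mu\Delta\tau+g,\DD u\rangle
-\langle\dv\tau,\PP\dv\tau+\epsilon\Delta u+f\rangle .
\]
Here $\|\DD u\|^2=\frac12\|\nabla u\|^2$ because $\dv u=0$. The other terms satisfy
\eqref{remainder} by the Cauchy--Schwarz inequality.
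\end{proof}

For $0<\eta\le1$ put
\begin{gather*}
\cE_k=\|\nabla^kU\|_{H^1}^2-\eta X_k,\qquad
\cD_k=\|\nabla^{k+1}u\|^2+\mathcal A_k,\\
\mathcal A_k=\|\nabla^k\tau\|_{H^1}^2+\epsilon\|\nabla^{k+1}u\|_{H^1}^2
+\mu\|\nabla^{k+1}\tau\|_{H^1}^2 .
\end{gather*}
Since $|X_k|\le\|\nabla^k\tau\|\|\nabla^{k+1}u\|$, we have
$\frac12\|\nabla^kU\|_{H^1}^2\le\cE_k\le\frac32\|\nabla^kU\|_{H^1}^2$. Note also
that $\|\nabla^{k+1}U\|^2\le\cD_k$.

\begin{lemma}\label{lem-lin}
There is $\eta=\eta(\alpha,\beta,\kappa,\nu)$ such that, for $k=0,1,2$,
\[
\cE_k'+\frac\eta4\cD_k\le2\sum_{m=k}^{k+1}\langle\nabla^mF,\nabla^mU\rangle
+C\|\nabla^kF\|\,\cD_k^{1/2}.
\]
\end{lemma}
\begin{proof}
Lemma \ref{lem-cross} and Young's inequality give
\[
-X_k'+\tfrac14\|\nabla^{k+1}u\|^2\le C\mathcal A_k+C\|\nabla^kF\|\,\cD_k^{1/2}.
\]
Multiply by $\eta$ and add twice the identities \eqref{energy} for $m=k$ and
$m=k+1$, whose dissipation is then $2\mathcal A_k$. It remains to choose $\eta$
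with $C\eta\le1$.
\end{proof}

\section{Global existence and uniqueness}\label{sec3}

Let $J_n$ be the Fourier cut-off to $\{|\xi|\le n\}$, and write
\[
N(U)=(N_1,N_2)=\big(-u\cdot\nabla u,\ -u\cdot\nabla\tau+Q(\nabla u,\tau)\big).
\]
The Friedrichs approximation $U^n$ of \eqref{system} is the solution of
\eqref{linear} with
\begin{equation}\label{approx}
F=(J_n\PP N_1,\,J_nN_2),\qquad U(0)=J_nU_0 .
\end{equation}
This is an ordinary differential equation in $\cH_n$ with a locally Lipschitz
right-hand side. It has a unique solution, which exists as long as its $L^2$ norm
stays bounded. We estimate $U^n$ uniformly in $n$ and omit the superscript. The
projections are harmless, because $|\hat F|\le|\hat N|$ and
$\langle\nabla^mF,\nabla^mU\rangle=\langle\nabla^mN,\nabla^mU\rangle$.

\subsection{{\it A priori} estimates}
We use the Sobolev inequality $\|\phi\|_{L^\infty}\le C\|\nabla\phi\|_{H^1}$ and
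Moser's inequalities \cite[Proposition 2.1]{Majda}: for $\phi,\psi\in H^5(\R^3)$
and $0\le m\le3$ (with $m\ge1$ in the second),
\begin{align}
\|\nabla^m(\phi\psi)\|&\le C\big(\|\phi\|_{L^\infty}\|\nabla^m\psi\|
+\|\psi\|_{L^\infty}\|\nabla^m\phi\|\big),\label{prod}\\
\|\nabla^m(\phi\psi)-\phi\nabla^m\psi\|&\le C\big(\|\nabla\phi\|_{L^\infty}\|\nabla^{m-1}\psi\|
+\|\psi\|_{L^\infty}\|\nabla^m\phi\|\big).\label{comm}
\end{align}
Set $G=\|U\|_{L^\infty}+\|\nabla U\|_{L^\infty}$, so that
$G\le C\|\nabla U\|_{H^2}$, and let $\theta=\eta/16$. The next lemma requires no
smallness.

\begin{lemma}\label{lem-main}
For $k=0,1,2$,
\begin{gather}
\|\nabla^kN\|\le CG\,\cE_k^{1/2},\label{Nk}\\
\cE_k'+2\theta\cD_k\le CG^2\cE_k.\label{main}
\end{gather}
\end{lemma}
\begin{proof}
Since $N$ is bilinear in $U$ and $\nabla U$, \eqref{Nk} follows from \eqref{prod}.
Writing $N_1=-\dv(u\otimes u)$ and using \eqref{prod} again, we get
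\[
|\langle\nabla^kN,\nabla^kU\rangle|
\le\|\nabla^k(u\otimes u)\|\|\nabla^{k+1}u\|+\|\nabla^kN_2\|\|\nabla^k\tau\|
\le CG\,\cE_k^{1/2}\cD_k^{1/2}.
\]
For the next order put $h_k=\|\nabla^{k+1}U\|+\|\nabla^k\tau\|$, which satisfies
$h_k^2\le C\min\{\cE_k,\cD_k\}$. We claim that
\begin{equation}\label{top}
|\langle\nabla^{k+1}N,\nabla^{k+1}U\rangle|\le CG\,h_k\cD_k^{1/2}.
\end{equation}
As $\langle u\cdot\nabla\nabla^{k+1}U,\nabla^{k+1}U\rangle=0$, the transport terms
contribute at most $CG\|\nabla^{k+1}U\|^2$, by \eqref{comm}. For $Q$ we use
\eqref{prod}, after one integration by parts in Case I:
\[
|\langle\nabla^{k+1}Q,\nabla^{k+1}\tau\rangle|\le
\begin{cases}
\|\nabla^kQ\|\|\nabla^{k+2}\tau\|\le CGh_k\|\nabla^{k+2}\tau\|,&\text{Case I},\\
CG\big(\|\nabla^{k+2}u\|+\|\nabla^{k+1}\tau\|\big)h_k,&\text{Case II}.
\end{cases}
\]
In Case I, $\|\nabla^{k+2}\tau\|^2\le\cD_k/\mu$, and in Case II,
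$\|\nabla^{k+2}u\|^2\le\cD_k/\epsilon$. This proves \eqref{top}. Lemma
\ref{lem-lin} now gives $\cE_k'+4\theta\cD_k\le CG\cE_k^{1/2}\cD_k^{1/2}$, and
\eqref{main} follows by Young's inequality.
\end{proof}

\subsection{Total energy}
Let $\cE=\cE_0+\cE_1+\cE_2$ and $\cD=\cD_0+\cD_1+\cD_2$. Then $\cE$ is equivalent
to $\|U\|_{H^3}^2$, and $\cD$ is equivalent to the integrand in \eqref{global}. In
particular $G^2\le C\cD$, and summing \eqref{main} gives
\[
\cE'+2\theta\cD\le C\cE\cD .
\]
Choose $\varepsilon_0\le1$ so small that $C\cE(0)<\theta$. As long as
$C\cE\le\theta$, we have $\cE'+\theta\cD\le0$, so $\cE$ never exceeds its initial
value. Hence $U^n$ is global and satisfies \eqref{global}. In particular,
\begin{equation}\label{small}
\int_0^\infty(G^2+\cD)\,dt\le C\varepsilon_0^2 .
\end{equation}

\subsection{Passage to the limit}
For $n\le m$ let $W=(w,\sigma)=U^n-U^m$. Then
\[
N(U^n)-N(U^m)=-u^n\cdot\nabla W-w\cdot\nabla U^m
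+\big(0,\ Q(\nabla u^n,\sigma)+Q(\nabla w,\tau^m)\big),
\]
and $\|(I-J_n)N(U^n)\|\le Cn^{-2}$ by \eqref{Nk}. Apply the $L^2$ identity
\eqref{energy} to $W$. The term $\langle u^n\cdot\nabla W,W\rangle$ vanishes, and
$\langle Q(\nabla w,\tau^m),\sigma\rangle$ can be estimated either directly or
after an integration by parts. As $U^n$ and $U^m$ are bounded in $W^{1,\infty}$,
\[
\frac12\ddt\|W\|^2+\epsilon\|\nabla w\|^2+\mu\|\nabla\sigma\|^2
\le C\|W\|\big(\|W\|+\min\{\|\nabla w\|,\|\nabla\sigma\|\}+n^{-2}\big).
\]
Since $\epsilon+\mu\ge C^{-1}$, this gives $\ddt\|W\|^2\le C\|W\|^2+Cn^{-4}$. So
$U^n$ is a Cauchy sequence in $C([0,T];L^2)$ for every $T$. By interpolation with
the $H^3$ bound,
\begin{equation}\label{conv}
U^n\to U\quad\text{in }C([0,T];H^2).
\end{equation}
The limit solves \eqref{system}, with
$\nabla p=(I-\PP)(\dv\tau-u\cdot\nabla u)$, and satisfies \eqref{global} by weak
lower semicontinuity. The same difference estimate, without the term $n^{-2}$,
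proves uniqueness in $L^\infty(0,T;H^3)$.

Continuity with values in $H^3$ follows from two standard facts.
\begin{itemize}
\item[(a)] If $z\in L^2(0,T;H^4)$ and $\partial_tz\in L^2(0,T;H^2)$, then
$z\in C([0,T];H^3)$ \cite[Chapter 1, Theorem 3.1]{LM}.
\item[(b)] If $u,z\in L^\infty(0,T;H^3)$, $z(0)\in H^3$ and
$\partial_tz+u\cdot\nabla z\in L^1(0,T;H^3)$, then $z\in C([0,T];H^3)$
\cite[Theorem 3.19]{BCD}.
\end{itemize}
By \eqref{global} and the equations, (a) applies to $u$ if $\epsilon>0$ and to
$\tau$ if $\mu>0$. If $\mu=0$, then $\nabla u\in L^2(0,T;H^3)$, and (b) applies to
$\tau$. If $\epsilon=0$, then $\dv\tau\in L^2(0,T;H^3)$. Moreover
$(I-\PP)(u\cdot\nabla u)\in L^\infty(0,T;H^3)$, because this gradient field has
divergence $\sum_{j,l}\partial_ju_l\,\partial_lu_j\in L^\infty(0,T;H^2)$. So (b)
applies to $u$. Theorem \ref{thm1} is proved.\qed

\section{Decay estimates for the nonlinear system}\label{sec4}

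Theorem \ref{thm2} involves at most two derivatives. By \eqref{conv}, it suffices
to prove it for $U=U^n$ with constants independent of $n$. The function $M$ of
Lemma \ref{lem-mode} is nondecreasing. It is finite, because
$\|\hat F\|_{L^\infty}\le\|N\|_{L^1}\le C\|U\|\|\nabla U\|$, whence
\begin{equation}\label{M}
M(t)\le M_0+C\int_0^t\|U\|\|\nabla U\|\,ds .
\end{equation}

\subsection{Upper time-decay estimates}
\noindent{\bf Step 1: Fourier splitting.}
Let $k\in\{0,1,2\}$ and $0<r\le1$. Splitting the frequencies at $|\xi|=r$ and using
$|\hat u|\le M$, we have
$\|\nabla^ku\|^2\le r^{-2}\|\nabla^{k+1}u\|^2+CM^2r^{2k+3}$. Since
$\cE_k\le\frac32(\|\nabla^ku\|^2+\cD_k)$, it follows that
\[
r^2\cE_k\le C\cD_k+CM^2r^{2k+5}.
\]
Take $r^2=A/(A+t)$, where the constant $A\ge1$ is so large that $4C/A\le\theta$.
Then
\[
\frac{4}{A+t}\,\cE_k\le\theta\cD_k+CM^2(A+t)^{-\frac52-k},
\]
and \eqref{main} gives
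\[
\ddt\big[(A+t)^4\cE_k\big]+\theta(A+t)^4\cD_k
\le CG^2(A+t)^4\cE_k+CM^2(A+t)^{\frac32-k}.
\]
By Gronwall's inequality, \eqref{small} and the monotonicity of $M$,
\begin{equation}\label{weighted}
(1+t)^4\cE_k(t)+\int_0^t(1+s)^4\cD_k\,ds
\le C\big(\varepsilon_0+M(t)\big)^2(1+t)^{\frac52-k}.
\end{equation}

\noindent{\bf Step 2: A bound for $M$.}
For $k=0$, \eqref{weighted} shows that
$\int_0^t\|U\|^2ds\le C(\varepsilon_0+M(t))^2$. Also
$\int_0^t\|\nabla U\|^2ds\le C\varepsilon_0^2$ by \eqref{small}. The
Cauchy--Schwarz inequality in \eqref{M} therefore yields
\[
M(t)\le M_0+C\varepsilon_0\big(\varepsilon_0+M(t)\big).
\]
The constant $C$ does not depend on $M_0$. We make the last restriction on
$\varepsilon_0$, namely $C\varepsilon_0\le\frac12$, and obtain $M(t)\le2M_0+1$.
From now on $K$ denotes positive constants depending only on
$\alpha,\beta,\kappa,\nu,M_0$. By \eqref{weighted},
\begin{equation}\label{decay}
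\|\nabla^kU(t)\|_{H^1}\le K(1+t)^{-\frac34-\frac k2},\qquad k=0,1,2 .
\end{equation}
This contains \eqref{upu}.

\medskip
\noindent{\bf Step 3: The stress.}
By \eqref{decay} and \eqref{Nk},
\begin{equation}\label{GF}
G\le K(1+t)^{-\frac54},\qquad \|\nabla^kF\|\le K(1+t)^{-2-\frac k2},\quad k=0,1,2 .
\end{equation}
Apply $\nabla^k$ to the second equation of \eqref{linear} and test with
$\nabla^k\tau$ to get
\begin{equation}\label{tau}
\ddt\|\nabla^k\tau\|^2+\|\nabla^k\tau\|^2\le2\|\nabla^{k+1}u\|^2+2\|\nabla^kF\|^2 .
\end{equation}
For $k=0,1$ the right-hand side is at most $K(1+t)^{-\frac52-k}$. Now \eqref{upt}
follows from the elementary bound
\begin{equation}\label{exp}
\int_0^te^{-(t-s)}(1+s)^{-q}ds\le C(1+t)^{-q},\qquad 0\le q\le5 .
\end{equation}
This proves part (i) of Theorem \ref{thm2}.

\subsection{Lower time-decay estimates}
\noindent{\bf Step 1: The velocity.}
Since $f=-J_n\PP\dv(u\otimes u)$, the first equation of \eqref{linear} gives
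\[
|\partial_t\hat u|\le\epsilon|\xi|^2|\hat u|+|\xi||\hat\tau|+|\xi|\|u\|^2 .
\]
By Lemma \ref{lem-mode}, $|\hat u|\le K$ and $\int_0^t|\hat\tau|\,ds\le K\sqrt t$.
By \eqref{decay}, $\int_0^\infty\|u\|^2ds\le K$. For $|\xi|\le1$ the cut-off does
not alter the data, so
\[
|\hat u(\xi,t)-\hat u_0(\xi)|\le K\big(|\xi|^2t+|\xi|\sqrt{1+t}\,\big).
\]
With this $K$, set $\rho=\min\{1,R,c_0/(4K)\}$. Then $|\hat u(\xi,t)|\ge c_0/2$ for
almost every $\xi$ in the ball $|\xi|\le\rho(1+t)^{-1/2}$. Integrating over this
ball, we obtain for all $t\ge0$
\begin{equation}\label{lower}
\|\nabla^ku(t)\|^2\ge a(1+t)^{-\frac32-k},\qquad k=0,1,2,\qquad a=\frac\pi7c_0^2\rho^7 .
\end{equation}
This is \eqref{lowu}.

\medskip
\noindent{\bf Step 2: The stress.}
We return to Lemma \ref{lem-cross} with $k=0$. By \eqref{upt}, \eqref{decay} and
\eqref{GF}, the four terms on the right of \eqref{remainder} are bounded by
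$K(1+t)^{-q}$ with $q=\frac72,\frac72,3,\frac{13}4$ respectively. Together with
\eqref{lower} for $k=1$, this gives
\[
X_0'+X_0\ge\frac a2(1+t)^{-\frac52}-K(1+t)^{-3}.
\]
Multiply by $e^t$ and integrate, using \eqref{exp} and
$(1+s)^{-5/2}\ge(1+t)^{-5/2}$ for $s\le t$:
\[
X_0(t)\ge e^{-t}X_0(0)+\frac a2(1-e^{-t})(1+t)^{-\frac52}-K(1+t)^{-3}.
\]
As $|X_0(0)|\le C$, there is $t_0$, depending only on $a$ and the constants $C,K$,
such that $X_0(t)\ge\frac a4(1+t)^{-5/2}$ for $t\ge t_0$. On the other hand,
\eqref{decay} gives
\[
X_0\le\|\tau\|\|\nabla u\|\le K(1+t)^{-\frac54}\|\tau\|,\qquad
X_0\le\|\dv\tau\|\|u\|\le K(1+t)^{-\frac34}\|\nabla\tau\|.
\]
Comparing these bounds yields \eqref{lowt} for $k=0$ and $k=1$. The proof of
Theorem \ref{thm2} is complete.\qed

\section{Appendix}

\subsection{Time-decay estimates of the next order}
The following estimates were obtained in \cite[Theorem 5.1]{HWWZ} for Case II. In
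Case I the upper bound is due to Wang \cite{Wang}, for $L^1$ data. Wang also proves
a faster rate for $\nabla^3\tau$, which we do not reprove.

\begin{theorem}
In Case I or Case II, under the assumptions of Theorem \ref{thm2}{\rm(i)},
\[
\|\nabla^3u(t)\|+\|\nabla^2\tau(t)\|_{H^1}\le K(1+t)^{-\frac94},\qquad t\ge0 .
\]
Under the assumptions of part {\rm(ii)}, both $\|\nabla^3u(t)\|$ and
$\|\nabla^2\tau(t)\|$ are at least $(c^2/C_2)(1+t)^{-9/4}$ for $t\ge t_0$.
\end{theorem}
\begin{proof}
For the approximations, \eqref{energy}, \eqref{top} and \eqref{GF} give
$\ddt\|\nabla^3U\|^2\le CG\cD_2\le K(1+t)^{-1}\cD_2$. Since
$\|\nabla^3U\|^2\le\cD_2$,
\[
\ddt\big[(1+t)^5\|\nabla^3U\|^2\big]\le K(1+t)^4\cD_2 .
\]
Integrating and using \eqref{weighted} with $k=2$, we get
$\|\nabla^3U\|^2\le K(1+t)^{-9/2}$. Then \eqref{tau} with $k=2$ gives the same
bound for $\|\nabla^2\tau\|^2$. Both bounds pass to the limit by weak lower
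semicontinuity. The lower bounds follow from Theorem \ref{thm2} and the
inequalities $\|\nabla^2u\|^2\le\|\nabla u\|\|\nabla^3u\|$ and
$\|\nabla\tau\|^2\le\|\tau\|\|\nabla^2\tau\|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, {\it Fourier Analysis and
Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{CFLW} Z. Chen, M. Fei, L. Liu, J. Wu, Sharp decay characterization for the
incompressible Oldroyd-B model in critical $L^p$ spaces. arXiv:2605.13598, 2026.

\bibitem{CWZZ} P. Constantin, J. Wu, J. Zhao, Y. Zhu, High Reynolds number and high
Weissenberg number Oldroyd-B model with dissipation. {\it J. Evol. Equ.}, 21 (2021),
2787--2806.

\bibitem{EL} T.M. Elgindi, J. Liu, Global wellposedness to the generalized Oldroyd
type models in $\R^3$. {\it J. Differential Equations}, 259 (2015), 1958--1966.

\bibitem{ER} T.M. Elgindi, F. Rousset, Global regularity for some Oldroyd-B type
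models. {\it Comm. Pure Appl. Math.}, 68 (2015), 2005--2021.

\bibitem{GS} C. Guillop\'e, J.-C. Saut, Existence results for the flow of
viscoelastic fluids with a differential constitutive law. {\it Nonlinear Anal.},
15 (1990), 849--869.

\bibitem{GW} Y. Guo, Y. Wang, Decay of dissipative equations and negative Sobolev
spaces. {\it Comm. Partial Differential Equations}, 37 (2012), 2165--2208.

\bibitem{HNNP} M. Hieber, T.H. Nguyen, C.J. Niche, C.F. Perusato, The asymptotic
behaviour of Oldroyd-B fluids is almost Newtonian. arXiv:2603.04700, 2026.

\bibitem{HWZ} M. Hieber, H. Wen, R. Zi, Optimal decay rates for solutions to the
incompressible Oldroyd-B model in $\R^3$. {\it Nonlinearity}, 32 (2019), 833--852.

\bibitem{HWWZ} J. Huang, Y. Wang, H. Wen, R. Zi, Optimal time-decay estimates for an
Oldroyd-B model with zero viscosity. {\it J. Differential Equations}, 306 (2022),
456--491; arXiv:2111.02059.

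\bibitem{corr} J. Huang, Y. Wang, H. Wen, R. Zi, Corrigendum to ``Optimal time-decay
estimates for an Oldroyd-B model with zero viscosity''. arXiv:2604.09636.

\bibitem{Kaw} S. Kawashima, {\it Systems of a hyperbolic-parabolic composite type,
with applications to the equations of magnetohydrodynamics}. Doctoral thesis, Kyoto
University, 1983.

\bibitem{LM} J.-L. Lions, E. Magenes, {\it Non-Homogeneous Boundary Value Problems
and Applications}, Vol. I. Springer, 1972.

\bibitem{LMas} P.-L. Lions, N. Masmoudi, Global solutions for some Oldroyd models of
non-Newtonian flows. {\it Chinese Ann. Math. Ser. B}, 21 (2000), 131--146.

\bibitem{LLY} Z. Luo, W. Luo, Z. Yin, Optimal decay rate for the generalized
Oldroyd-B model with only stress tensor diffusion in $\R^2$. arXiv:2211.11199, 2022.

\bibitem{Majda} A. Majda, {\it Compressible Fluid Flow and Systems of Conservation
Laws in Several Space Variables}. Springer, 1984.

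\bibitem{NS} C.J. Niche, M.E. Schonbek, Decay characterization of solutions to
dissipative equations. {\it J. London Math. Soc.}, 91 (2015), 573--595.

\bibitem{Old} J.G. Oldroyd, Non-Newtonian effects in steady motion of some idealized
elastico-viscous liquids. {\it Proc. Roy. Soc. London Ser. A}, 245 (1958), 278--297.

\bibitem{Sch} M.E. Schonbek, $L^2$ decay for weak solutions of the Navier--Stokes
equations. {\it Arch. Ration. Mech. Anal.}, 88 (1985), 209--222.

\bibitem{SXZ} L.-Y. Shou, J. Xu, P. Zhang, Sharp decay characterization for
partially dissipative hyperbolic systems of balance laws. arXiv:2507.11450, 2025.

\bibitem{Wang} Y. Wang, Optimal time-decay estimates for a diffusive Oldroyd-B
model. arXiv:2209.01331, 2022.

\end{thebibliography}
\end{document}
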